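\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\hv}{\bm{h}}
\newcommand{\gv}{\bm{g}}
\newcommand{\xv}{\bm{x}}
\newcommand{\uv}{\bm{u}}
\newcommand{\Wv}{\bm{W}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\defeq}{\triangleq}

\begin{document}
\sloppy
\title{The Memory--CSIT Tradeoff of the Cache-Aided MISO Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maddah-Ali and Niesen showed that receiver caches can greatly reduce the load of a noiseless shared link. Zhang and Elia, and then Piovano, Joudeh and Clerckx, carried this to the $K$-user MISO broadcast channel with partial channel state information at the transmitter (CSIT). They determined the optimal delivery time to within a factor of $4$ with delayed CSIT, and a factor of $12$ without it.

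We here find the exact dependence of the delivery time on CSIT. With CSIT of quality $\alpha$, no delayed CSIT, and arbitrary placement in caches of size $M$, the optimal time $T$ solves $(1-\alpha)T=(1-\alpha T)R\big(M/(1-\alpha T)\big)$, where $R$ is the optimal load of the noiseless link. This lowers the gap from $12$ to $2.00884$, and closes it wherever $R$ is known. For uncoded placement and at least as many files as users, we give the optimal time in closed form. Both characterizations have counterparts, which we also prove, when perfect CSIT alternates with delayed CSIT.
\end{abstract}

\section{Introduction}

A transmitter that serves many users can manage interference in two ways. It can steer its signals using CSIT, or it can rely on content that the users have stored in advance. Both resources are costly, so it is natural to ask how much of one can replace the other. We study this in the multiple-input single-output (MISO) broadcast channel (BC), where a transmitter with $K$ antennas serves $K$ single-antenna users. At time $t$, user $k$ receives
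\begin{equation}\label{eq:model}
y^{(k)}_t=\hv_{k,t}^{\T}\xv_t+z^{(k)}_t .
\end{equation}
The noise is i.i.d. $\CN(0,1)$, and over a block of length $n$ the input satisfies $\frac1n\sum_t\E\|\xv_t\|^2\le P$. The transmitter holds $N$ files, and each user caches the equivalent of $M$ files before requesting one of them.

For a noiseless shared link, this problem was introduced in \cite{MN}. Its optimal load is known exactly when the caches store plain bits of the files \cite{WTP,YMA1}, and to within a factor of $2.00884$ in general \cite{YMA2}.

The interplay with CSIT was taken up in \cite{ZEE,ZE}. For channel estimates with error power $P^{-\alpha}$, combined with delayed CSIT, the work in \cite{ZE} found the optimal delivery time to within a factor of $4$. Without delayed CSIT, the work in \cite{PJC} found it to within a factor of $12$, in a model that also allows weaker cross links. The case where each user has either perfect CSIT or none was treated, for uncoded placement, in \cite{BE}. To our knowledge, the exact tradeoff for intermediate $\alpha$ has remained open, even with uncoded placement.

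Our starting point is the study by Chen and Elia \cite{CE} of the two-user BC with mixed CSIT, which builds on \cite{YKGY,GJ}. Their schemes divide the signal by power level. Zero-forced private symbols occupy the low levels, and common symbols occupy the levels above them. Their outer bound, following \cite{GJ}, introduces virtual users that are statistically equivalent to the real ones. We combine the two ideas to show that this division is forced on every caching scheme. We introduce a virtual user whose channel is distributed as the estimation error alone. This user observes only $1-\alpha$ degrees of freedom (DoF), and yet it can stand in for all $K$ real users at once, up to a loss of $\alpha$ DoF for each. A shortening argument then removes this loss, and leaves a code for the noiseless link.

The new part of this work is the outer bound. The schemes are assembled from known parts, and in particular the idea of leaving a portion of every file uncached appears in \cite{ZE}. The comparison of the virtual user with the real ones uses the aligned-images method of Davoodi and Jafar \cite{DJ}, as does the outer bound of \cite{PJC}.

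\subsection{Notation and conventions}
Logarithms are binary. We write $[K]=\{1,\dots,K\}$ and $\Hc_j=\sum_{i=1}^j 1/i$, with $\Hc_0=0$. For complex $z$, $\lfloor z\rfloor\in\mathbb{Z}[i]$ rounds down the real and the imaginary part. Constants hidden in $O(\cdot)$ do not depend on $P$, on $n$, or on the code. We ignore the rounding of file sizes and block lengths to integers. The receivers know all channels and all channel estimates.

\section{The cache-aided broadcast channel with partial CSIT}

The library $\Wv=(W_1,\dots,W_N)$ consists of independent uniform files of $F$ bits each. The cache $Z_k$ of user $k$ is a function of $\Wv$ with at most $MF$ bits, where $0\le M\le N$. We set
\[
\gamma\defeq M/N,\qquad \Gamma\defeq K\gamma .
\]
The placement is \emph{uncoded} if each $Z_k$ is a fixed subset of the library bits.

After placement, a demand vector $\bm d\in[N]^K$ is announced. The transmitter uses the channel $n$ times, with inputs that are functions of $\Wv$, $\bm d$ and its CSIT. User $k$ then decodes $W_{d_k}$ from its outputs and its cache. For $\alpha\in[0,1)$ we consider two settings.

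\emph{Setting I (imperfect CSIT).} Here $\hv_{k,t}=\hat\hv_{k,t}+\tilde\hv_{k,t}$, where
\[
\hat\hv_{k,t}\sim\CN(\bm 0,\bm I),\qquad \tilde\hv_{k,t}\sim\CN(\bm 0,P^{-\alpha}\bm I)
\]
are all independent. The transmitter knows the estimates, even in advance, and never learns the errors.

\emph{Setting II (alternating CSIT, cf.\ \cite{TJSP}).} Here the $\hv_{k,t}\sim\CN(\bm 0,\bm I)$ are independent, and the transmitter always knows all past channels. In a fixed set of $\alpha n$ slots, the \emph{perfect slots}, it also knows the current channels. The others are the \emph{delayed slots}.

A delivery time $T$ is achievable if, for every $\delta>0$ and all sufficiently large $P$, there are codes with $n\log P\le(T+\delta)F$ whose error probability vanishes for every demand as $F\to\infty$. The infimum of such $T$ is denoted by $T^*(M,\alpha)$, and by $T^*_{\rm u}(M,\alpha)$ when the placement must be uncoded.

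Each setting has a \emph{base system} with no current CSIT, whose optimal performance we call $R(M)$.
\begin{itemize}
\item In Setting I, the base system is the noiseless link of \cite{MN}. $R(M)$ is the infimum of loads $R$ such that $RF$ multicast bits serve every demand with vanishing error.
\item In Setting II, it is the MISO BC with delayed CSIT only, so that $R(M)=T^*(M,0)$.
\end{itemize}
In both cases $R$ is nonincreasing, is convex by memory sharing, and vanishes for $M\ge N$. Hence the function
\begin{equation}\label{eq:rho}
\rho(s)\defeq s\,R(M/s)\ \ (s>0),\qquad \rho(s)\defeq 0\ \ (s\le0)
\end{equation}
is continuous and nondecreasing. It is the cost, in the base system, of files that are shortened to $sF$ bits while the caches keep their size.

The schemes are described in Section~\ref{sec:schemes}, their rates are verified in Appendix~\ref{sec:ach}, and the outer bounds are proved in Appendix~\ref{sec:outer}.

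\subsection{Optimal delivery time}

\begin{theorem}\label{thm:main}
In both settings, for all $N,K,M,\alpha$ and with no restriction on the placement, $T^*(M,\alpha)$ is the unique solution of
\begin{equation}\label{eq:main}
(1-\alpha)\,T=\rho(1-\alpha T).
\end{equation}
\end{theorem}
\vspace{3pt}

The solution is unique because the left side increases strictly with $T$ and the right side does not increase. In Setting I with $\alpha=0$, \eqref{eq:main} reads $T^*=R(M)$. A closed form for all placements would therefore solve the noiseless problem, which we do not attempt. The theorem says that partial CSIT leaves nothing else to be determined.

For uncoded placement the answer is explicit.

\begin{theorem}\label{thm:uncoded}
For $N\ge K$,
\begin{equation}\label{eq:uncoded}
T^*_{\rm u}(M,\alpha)=\max_{r\in[K]}\ \frac{u_r-v_r\Gamma}{1-\alpha+\alpha u_r},
\end{equation}
where
\begin{align*}
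u_r&=\frac{2K-r+1}{r+1}, & v_r&=\frac{K+1}{r(r+1)} &&\text{(Setting I)},\\
u_r&=1+\Hc_K-\Hc_r, & v_r&=\frac1r &&\text{(Setting II)}.
\end{align*}
\end{theorem}
\vspace{3pt}

Theorem~\ref{thm:uncoded} needs its own outer bound, because the reduction behind Theorem~\ref{thm:main} does not keep a placement uncoded.

In Setting I with $M=0$, \eqref{eq:uncoded} gives the sum DoF $1+(K-1)\alpha$ of \cite{DJ}. In Setting II with $\alpha=0$ and integer $\Gamma$, it shows that the time $\Hc_K-\Hc_\Gamma$ achieved in \cite{ZE} is optimal for uncoded placement.

We next transfer what is known about the noiseless link. Let $\bar R(M)$ be the lower convex envelope of the points
\[
\Big(\tfrac{\ell N}{K},\ \Big[\tbinom{K}{\ell+1}-\tbinom{K-\min(N,K)}{\ell+1}\Big]\Big/\tbinom{K}{\ell}\Big),\quad \ell=0,\dots,K .
\]
The load $\bar R$ is achievable \cite{YMA1}, and $\bar R\le 2.00884\,R$ for all $N,K,M$ \cite[Thm.~1]{YMA2}.

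\begin{corollary}
In Setting I, let $\bar T$ solve \eqref{eq:main} with $\bar R$ in place of $R$. Then $T^*\le\bar T\le 2.00884\,T^*$ for all $N,K,M,\alpha$.
\end{corollary}
\begin{IEEEproof}
Let $\beta=2.00884$, and define $\bar\rho$ from $\bar R$ as in \eqref{eq:rho}. Since $\rho\le\bar\rho$, we have $T^*\le\bar T$. Moreover
\[
(1-\alpha)\beta T^*=\beta\rho(1-\alpha T^*)\ge\bar\rho(1-\alpha\beta T^*),
\]
which gives $\bar T\le\beta T^*$.
\end{IEEEproof}

Where $R$ is known, the gap disappears. For example, $N=K=2$ has $R(M)=\max\{2-2M,\frac32-M,1-\frac M2\}$ \cite{MN}, so in Setting I
\[
T^*=\max\Big\{\frac{2-2M}{1+\alpha},\ \frac{3-2M}{2+\alpha},\ 1-\frac M2\Big\}.
\]

\section{Design of communication schemes}\label{sec:schemes}

Let $T$ solve \eqref{eq:main}, and put $s=1-\alpha T$. Note that $s>0$, since $s\le 0$ would force $T=0$ in \eqref{eq:main}. Both schemes cut each file as
\[
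W_i=(W_i^{\rm c},W_i^{\rm p}),\qquad |W_i^{\rm c}|=sF,\quad |W_i^{\rm p}|=\alpha TF .
\]
The parts $W_i^{\rm p}$ are never cached. The caches are filled by a near-optimal code of the base system for the library $\{W_i^{\rm c}\}$. Relative to these shorter files the cache size is $M/s$, so delivering them costs $\rho(s)=(1-\alpha)T$.

\subsection{Scheme $\Xc_1$ achieving \eqref{eq:main} in Setting I}

The transmitter sends
\begin{equation}\label{eq:tx}
\xv_t=\bm e_1\underbrace{c_t}_{P/2}+\sum_{k=1}^K\uv_{k,t}\underbrace{a_{k,t}}_{P^\alpha/(2K)},
\end{equation}
where the power of each symbol is written below it. Here $\bm e_1$ selects the first antenna. The unit vector $\uv_{k,t}$ is a function of $\{\hat\hv_{j,t}\}_{j\ne k}$, and satisfies $\hat\hv_{j,t}^\T\uv_{k,t}=0$ for $j\ne k$. The symbols $c_t$ carry the multicast message of the base code, and the symbols $a_{k,t}$ carry $W^{\rm p}_{d_k}$.

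Every user first decodes the common symbols, at rate $(1-\alpha)\log P-O(1)$. It subtracts them and decodes its private symbols, at rate $\alpha\log P-O(1)$. Thus any time larger than $T$ suffices for both the common load $(1-\alpha)TF$ and the private loads $\alpha TF$.

\subsection{Scheme $\Xc_2$ achieving \eqref{eq:main} in Setting II}

The base code runs in the delayed slots, where it needs time $(1-\alpha)T$. In the perfect slots, exact zero-forcing gives every user one DoF, which delivers $W^{\rm p}_{d_k}$ in time $\alpha T$. Table~\ref{tab:sum} compares the two schemes.

\begin{table}[h]
\caption{Summary of schemes $\Xc_1$ and $\Xc_2$.}\label{tab:sum}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $W^{\rm c}$ & $W^{\rm p}$\\ \hline
Size, in files & $1-\alpha T$ & $\alpha T$\\ \hline
Cached & by the base code & never\\ \hline
$\Xc_1$ & power $P$, common & power $P^\alpha$, private\\ \hline
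$\Xc_2$ & delayed slots & perfect slots\\ \hline
Share of the DoF & $1-\alpha$ & $\alpha$ per user\\ \hline
\end{tabular}
\end{table}

\subsection{Schemes achieving \eqref{eq:uncoded} with uncoded placement}

For cache size $\ell N/K$, the uncoded scheme of \cite{MN} produces one message for each set of $\ell+1$ users. These messages have equal sizes, adding up to $\frac{K-\ell}{\ell+1}$ files.

In Setting I they are simply multicast. In Setting II they are sent by the multi-phase scheme of \cite[Thm.~1]{MAT}. That scheme delivers equal messages, one for each set of $j$ users, at a total of $\frac{K-j+1}{j(\Hc_K-\Hc_{j-1})}$ DoF. The resulting costs are
\begin{equation}\label{eq:c}
c_\ell=\frac{K-\ell}{\ell+1}\ \ \text{(I)},\qquad c_\ell=\Hc_K-\Hc_\ell\ \ \text{(II)} .
\end{equation}
Both sequences are strictly convex and end at $c_K=0$. The line through $(r-1,c_{r-1})$ and $(r,c_r)$ is $\ell\mapsto u_r-v_r\ell$.

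\paragraph{Delivery time calculation}
By memory sharing, files of $sF$ bits cost $\max\{0,\max_r(u_rs-v_r\Gamma)\}$. Using this base code in $\Xc_1$ or $\Xc_2$ keeps the placement uncoded. It achieves any $T\ge0$ for which
\[
(1-\alpha)T\ge u_r(1-\alpha T)-v_r\Gamma\quad\text{for all }r\in[K].
\]
The least such $T$ is the right side of \eqref{eq:uncoded}.

The term $r=K$ in \eqref{eq:uncoded} equals $1-\gamma$, the time needed by a single user. It is the largest term exactly when $\Gamma/s\ge K-1$ for $s=1-\alpha(1-\gamma)$. Thus, for $K\ge2$ and $\gamma<1$, uncoded placement can remove all interference if and only if
\[
\alpha\ge\frac{K-1-\Gamma}{(K-1)(1-\gamma)},
\]
and this threshold is the same in both settings.

\section{Conclusions}

For imperfect CSIT and for alternating CSIT, an optimal scheme uses current CSIT only for content that nobody has cached, and handles the rest as if there were no current CSIT. This reduces the wireless problem exactly to its base system, and gives a closed form for uncoded placement.

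We have not settled the model of \cite{ZE} for $0<\alpha<1$, in which imperfect estimates and delayed CSIT are present in the same slot. There the input depends on past estimation errors, so our comparison with the virtual user no longer applies. Unequal CSIT qualities, as in \cite{CE}, also remain open.

\section{Appendix - Details of achievability proof}\label{sec:ach}

We use independent i.i.d. Gaussian codebooks in \eqref{eq:tx}. The fading is ergodic and known at the receivers. A stream with received power $S$, and with interference-plus-noise power $J$, is therefore decodable at any rate below
\[
\E\log(1+S/J)\ge\E\log S-\log\E J .
\]
For the common stream at user $k$, we have $S=|\hv_{k,t}^\T\bm e_1|^2P/2$ and $\E J\le1+KP^\alpha$. This gives the rate $(1-\alpha)\log P-O(1)$.

Once the common stream is removed, the private stream has $S=|\hv_{k,t}^\T\uv_{k,t}|^2P^\alpha/(2K)$ and
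\[
J=1+\frac{P^\alpha}{2K}\sum_{j\ne k}|\tilde\hv_{k,t}^\T\uv_{j,t}|^2,\qquad \E J\le2 .
\]
The vector $\uv_{k,t}$ is independent of $\hv_{k,t}$, so $\hv_{k,t}^\T\uv_{k,t}$ is Gaussian with variance at least one. This gives the rate $\alpha\log P-O(1)$.

The messages of the different streams may be dependent. This causes no difficulty, since the error probability averaged over codebooks is the same for every message tuple, and there are finitely many demands. In the perfect slots of $\Xc_2$ we have $J=1$, and the same calculation with power $P/K$ gives $\log P-O(1)$ per user.
\hfill$\Box$

\section{Appendix - Proof of outer bound}\label{sec:outer}

We first assign to each user a reduced observation $O_k$, which is available in the base system and which misses at most about $\alpha TF$ bits of the requested file. We then derive Theorem~\ref{thm:main} by shortening the files, and Theorem~\ref{thm:uncoded} by tracking which subfiles the observation describes.

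Throughout, $\Theta$ denotes all channels and estimates, including the virtual channel defined below. It is independent of $\Wv$.

\paragraph{An aligned-images inequality}
The following is a version of the argument of \cite{DJ}. We prove it in the form that we need.

\begin{lemma}\label{lem:ais}
Let $\xv^n$ be a random sequence in $\mathbb{C}^K$ with finitely many values. Let $\bm f_t$ and $\bm m_t$ be fixed vectors, and let the $\bm b_t\sim\CN(\bm m_t,\sigma^2\bm I)$ be independent of each other and of $\xv^n$. Put
\[
A_t=\lfloor\bm f_t^\T\xv_t\rfloor,\quad B_t=\lfloor\bm b_t^\T\xv_t\rfloor,\quad \lambda_t=1+\|\bm f_t\|^2/\sigma^2 .
\]
There is an absolute constant $C$ such that, for $0<\epsilon\le1$,
\begin{multline*}
H(A^n)\le H(B^n|\bm b^n)\\
+\sum_{t=1}^n\Big(\log\frac{C\lambda_t}{\epsilon}+\epsilon\,\E\log(1+|A_t|)\Big).
\end{multline*}
\end{lemma}
\begin{IEEEproof}
For each value $a^n$ of $A^n$, draw a sequence $\xv^n(a^n)$ from the law of $\xv^n$ given $A^n=a^n$. Call the resulting table $\Lambda$, and take it independent of $(A^n,\bm b^n)$. We may assume that $\xv^n=\xv^n(A^n)$. Then $B^n$ is a function of $(A^n,\bm b^n,\Lambda)$, and
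\begin{align}
H(B^n|\bm b^n)&\ge H(B^n|\bm b^n,\Lambda)\nonumber\\
&=H(A^n)-H(A^n|B^n,\bm b^n,\Lambda).\label{eq:ais1}
\end{align}

Fix $\Lambda$ and two values $a^n,q^n$, and let $\bm\Delta=\xv_t(a^n)-\xv_t(q^n)$. The two values give the same $B_t$ only if $|\bm b_t^\T\bm\Delta|<\sqrt2$. By the bound on the Gaussian density, this has probability at most $2/(\sigma^2\|\bm\Delta\|^2)$. Also
\[
|a_t-q_t|\le\|\bm f_t\|\|\bm\Delta\|+\sqrt2,
\]
so $|a_t-q_t|\ge3$ implies $\|\bm f_t\|\|\bm\Delta\|\ge|a_t-q_t|/2$. In all cases, the probability of giving the same $B_t$ is thus at most
\[
16\lambda_t(1+|a_t-q_t|)^{-2}.
\]
These events are independent across $t$.

Let $\mathcal L$ be the list of values $q^n$ that give the observed $B^n$. Define weights $w(q^n)=\prod_t(1+|q_t|)^{-\epsilon}$, and let $w(\mathcal L)$ be the total weight of the list. Comparing with the distribution $w/w(\mathcal L)$ on $\mathcal L$, and using Jensen's inequality, we get
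\begin{multline}\label{eq:ais2}
H(A^n|B^n,\bm b^n,\Lambda)\le\E\log\frac{w(\mathcal L)}{w(A^n)}\\
\le\log\E\,w(\mathcal L)+\epsilon\sum_t\E\log(1+|A_t|).
\end{multline}
Given $\Lambda$ and $A^n=a^n$, the mean of $w(\mathcal L)$ is at most
\[
\prod_t\sum_{q\in\mathbb{Z}[i]}\frac{16\lambda_t}{(1+|a_t-q|)^{2}(1+|q|)^{\epsilon}}\le\prod_t\frac{C\lambda_t}{\epsilon}.
\]
The last step uses $\xi^{-2}\zeta^{-\epsilon}\le\xi^{-2-\epsilon}+\zeta^{-2-\epsilon}$ and $\sum_{q}(1+|q|)^{-2-\epsilon}=O(1/\epsilon)$. Combining this with \eqref{eq:ais1} and \eqref{eq:ais2} proves the lemma.
\end{IEEEproof}

\paragraph{The reduced observations}
In Setting I, we add a virtual user with channels $\gv_t\sim\CN(\bm0,P^{-\alpha}\bm I)$, independent across $t$ and of everything else. Its output is $V=(\lfloor\gv_t^\T\xv_t\rfloor)_{t=1}^n$, and we set $O_k=V$ for every $k$. In Setting II, we let $O_k$ be the outputs of user $k$ in the delayed slots.

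\begin{lemma}\label{lem:reduce}
Let $T$ be achievable and let $\delta>0$. For all large $P$, and then all large $F$, there is a code achieving $T$ which satisfies, for every demand and every $k$,
\begin{align}
I(\Wv;O_k|\Theta)&\le\big((1-\alpha)T+\delta\big)F,\label{eq:size}\\
H(W_{d_k}|O_k,Z_k,\Theta)&\le(\alpha T+\delta)F.\label{eq:miss}
\end{align}
If $T$ is achievable with uncoded placement, the code can be taken uncoded.
\end{lemma}
\begin{IEEEproof}
Take codes with $n\log P\le(T+\delta/2)F$, and let $Y_k$ denote all outputs of user $k$. By Fano's inequality, $H(W_{d_k}|Y_k,Z_k,\Theta)=o(F)$.

\emph{Setting I.} A variable in $\mathbb{Z}[i]$ with second moment $\mu$ has entropy at most $\log(1+\mu)+O(1)$. Since $\E|\gv_t^\T\xv_t|^2=P^{-\alpha}\E\|\xv_t\|^2$, concavity gives
\[
I(\Wv;V|\Theta)=H(V|\Theta)\le(1-\alpha)n\log P+O(n),
\]
which yields \eqref{eq:size}.

Let $Q=(\lfloor\hv_{k,t}^\T\xv_t\rfloor)_{t=1}^n$. Each $y^{(k)}_t-Q_t$ has second moment at most $3$, so $I(\Wv;Y_k|Q,Z_k,\Theta)\le n\log3$. Therefore
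\begin{equation}\label{eq:fanoQ}
H(W_{d_k}|Q,Z_k,\Theta)\le n\log3+o(F).
\end{equation}

Let $U$ be any function of $\Wv$. Given $U$ and the estimates, $\xv^n$ takes finitely many values, and it is independent of the errors and of $\gv^n$. We apply Lemma~\ref{lem:ais} under this conditioning, with $\sigma^2=P^{-\alpha}$ and $\epsilon=1/\log P$, in two ways.
\begin{itemize}
\item Condition also on the errors of user $k$, and take $\bm f_t=\hv_{k,t}$ and $\bm b_t=\gv_t$. Then $\E\log\lambda_t\le\alpha\log P+O(1)$.
\item Condition also on $\gv^n$, and take $\bm f_t=\gv_t$ and $\bm b_t=\hv_{k,t}$. Then $\E\log\lambda_t=O(1)$.
\end{itemize}
In both cases, the power constraint gives $\sum_t\E\log(1+|A_t|)=O(n\log P)$. Averaging over the conditioning, we obtain
\begin{align}
H(Q|U,\Theta)&\le H(V|U,\Theta)+\alpha n\log P+n\nu,\label{eq:up}\\
H(V|U,\Theta)&\le H(Q|U,\Theta)+n\nu,\label{eq:down}
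\end{align}
where $\nu=O(\log\log P)$. Using \eqref{eq:up} with $U=Z_k$, and \eqref{eq:down} with $U=(Z_k,W_{d_k})$, gives
\[
I(W_{d_k};V|Z_k,\Theta)\ge I(W_{d_k};Q|Z_k,\Theta)-\alpha n\log P-2n\nu .
\]
Together with \eqref{eq:fanoQ}, this yields \eqref{eq:miss}.

\emph{Setting II.} For every slot,
\[
h(y_t^{(k)}|\Theta)-h(z_t^{(k)})\le\log(1+\E\|\xv_t\|^2)+O(1).
\]
Hence the outputs of user $k$ in any $\beta n$ slots carry at most $\beta n\log P+O(n)$ bits about $\Wv$. This remains true given $Z_k$ and the outputs in the other slots. Applied to the delayed slots, it gives \eqref{eq:size}. Applied to the perfect slots, and combined with Fano's inequality, it gives \eqref{eq:miss}.
\end{IEEEproof}

\paragraph{Outer bound for arbitrary placement}
Different users may miss different parts of a file, and the missing part may depend on the demand. A single hash of each file nevertheless supplies all the missing parts at once. We can then fix the value of this hash, a device familiar from \cite{YAG}.

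Let $T$ be achievable. If $\alpha T\ge1$, then $(1-\alpha)T\ge\rho(1-\alpha T)$ holds trivially. Otherwise choose $\delta$ so that $a\defeq\alpha T+2\delta<1$. Fix a code from Lemma~\ref{lem:reduce}, and run $m$ independent copies of it under the same demand. File $i$ becomes $W_i^m\in\{0,1\}^{mF}$. Draw a uniform binary $amF\times mF$ matrix $\bm G$, and set
\[
S_i=\bm GW_i^m,\qquad i\in[N].
\]

By \eqref{eq:miss} and the law of large numbers, $(O_k^m,Z_k^m,\Theta^m)$ determines a list of at most $2^{m(\alpha T+3\delta/2)F}$ candidates that contains $W_{d_k}^m$ with probability tending to one. Each wrong candidate has the hash $S_{d_k}$ with probability $2^{-amF}$. So user $k$ can recover $W^m_{d_k}$ from
\[
(O_k^m,\ Z_k^m,\ \Theta^m,\ \bm G,\ S_{d_k}),
\]
with error probability vanishing as $m\to\infty$. The same holds for the sum of the error probabilities over all users and all $N^K$ demands. Also, $\bm G$ has full rank with probability tending to one.

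\emph{Setting I.} By \eqref{eq:size}, given $\Theta^m$, the sequence $V^m$ can be described with $m((1-\alpha)T+2\delta)F$ bits, with vanishing failure probability. We may therefore fix a full-rank $\bm G$, the hashes $S_1,\dots,S_N$, and the value of $\Theta^m$, so that the total conditional probability of failure or error still vanishes.

Given these values, the files are independent, and each is uniform on a coset with $2^{(1-a)mF}$ elements. We regard these cosets as the alphabets of a new library, with files of $(1-a)mF$ bits. The caches $Z_k^m$ are functions of the new library, have $mMF$ bits, and do not depend on the demand. The description of $V^m$ is a multicast message from which every user decodes. This is a code for the noiseless link, and so
\begin{equation}\label{eq:short}
\rho(1-a)\le(1-\alpha)T+2\delta .
\end{equation}

\emph{Setting II.} We fix a full-rank $\bm G$, the hashes, and the channels in the perfect slots. By Markov's inequality, they can be chosen so that the conditional error probability vanishes, and so that, for every demand, the conditional average power in the delayed slots is at most $3N^KP/(1-\alpha)$.

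We then discard the perfect slots. What remains is a code of length $m(1-\alpha)n$ for the new library, whose encoder uses only past channels. It is therefore a code for the base system. The constant factor in the power does not affect the delivery time, so \eqref{eq:short} holds again.

Letting $\delta\to0$ in \eqref{eq:short}, and using the continuity of $\rho$, gives $(1-\alpha)T\ge\rho(1-\alpha T)$. This proves Theorem~\ref{thm:main}.

\paragraph{A chain of users}
We turn to Theorem~\ref{thm:uncoded}. Fix a code from Lemma~\ref{lem:reduce}, a demand with distinct entries, and an ordering $k_1,\dots,k_K$ of the users. Put $\Ac_j=\{k_1,\dots,k_{j-1}\}$. For a set $\Ac$ of users, let $U_\Ac=(Z_l,W_{d_l})_{l\in\Ac}$, and for $k\notin\Ac$ let
\[
I_k(\Ac)\defeq I(W_{d_k};O_k|U_\Ac,Z_k,\Theta).
\]
We claim that
\begin{equation}\label{eq:chain}
\big((1-\alpha)T+\delta\big)F\ge\sum_{j=1}^K\omega_j\,I_{k_j}(\Ac_j),
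\end{equation}
where $\omega_j=1$ in Setting I and $\omega_j=1/j$ in Setting II.

In Setting I,
\[
H(V|U_\Ac,\Theta)\ge I_k(\Ac)+H(V|U_{\Ac\cup\{k\}},\Theta).
\]
Summing along the ordering and using \eqref{eq:size} gives \eqref{eq:chain}.

In Setting II we use the statistical equivalence of the outputs, as in \cite{MAT,VV}. For $\Ac\ne\emptyset$, define
\[
\Phi(\Ac)=\frac{1}{|\Ac|}I(\Wv;O_\Ac|U_\Ac,\Theta).
\]
Consider a delayed slot, and condition on $U_\Ac$, on $\Theta$, and on the outputs of $\Ac$ in earlier delayed slots. The current channel vectors are i.i.d. and independent of the input. So the information about $\Wv$ in the current outputs of a set of users depends only on the size of that set. It is concave in this size, because the outputs are independent given $(\Wv,\Theta)$. The information per user is therefore at least as large for $\Ac$ as for $\Ac'=\Ac\cup\{k\}$. Conditioning also on the earlier outputs of user $k$ can only reduce the latter. Summing over the delayed slots, we get
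\begin{align*}
\Phi(\Ac)&\ge\frac{1}{|\Ac'|}I(\Wv;O_{\Ac'}|U_\Ac,\Theta)\\
&\ge\frac{1}{|\Ac'|}I(\Wv;O_{\Ac'}|U_\Ac,Z_k,\Theta)\\
&\ge\frac{I_k(\Ac)}{|\Ac'|}+\Phi(\Ac').
\end{align*}
Likewise $I(\Wv;O_k|\Theta)\ge I_k(\emptyset)+\Phi(\{k\})$. Summing along the ordering and using \eqref{eq:size} gives \eqref{eq:chain}.

\paragraph{Outer bound for uncoded placement}
Let $W_{i,\Sc}$ consist of the bits of file $i$ that are cached by exactly the users in $\Sc$. It is not enough to subtract $\alpha TF$ from each term of \eqref{eq:chain}, since this would let the same missing bits count as uncached for every $\Ac$. Instead we assign the information in $O_k$ to subfiles once, independently of the ordering.

For each $k$, list the sets $\Sc\not\ni k$ in some fixed order, and define
\[
g_{k,\Sc}\defeq I\big(W_{d_k,\Sc};O_k\,\big|\,Z_k,\{W_{d_k,\Sc'}\}_{\Sc'\text{ before }\Sc},\Theta\big).
\]
Then $0\le g_{k,\Sc}\le|W_{d_k,\Sc}|$, and by the chain rule and \eqref{eq:miss},
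\begin{equation}\label{eq:deficit}
\sum_{\Sc\not\ni k}\big(|W_{d_k,\Sc}|-g_{k,\Sc}\big)\le(\alpha T+\delta)F .
\end{equation}
For every $\Ac\not\ni k$ we also have
\begin{equation}\label{eq:alloc}
I_k(\Ac)\ge\sum_{\Sc:\ \Sc\cap(\Ac\cup\{k\})=\emptyset}g_{k,\Sc}.
\end{equation}
To see this, expand $I_k(\Ac)$ by the chain rule over these sets $\Sc$, in the same order. The term for $\Sc$ is conditioned on everything that conditions $g_{k,\Sc}$, and on further subfiles. Since the demands are distinct, these do not include $W_{d_k,\Sc}$. The subfiles are independent, so the extra conditioning cannot decrease the mutual information.

We now average \eqref{eq:chain} over all orderings, as in \cite{WTP,YMA1}. User $k$ is in position $j$ with probability $1/K$. In that case a given $\Sc\not\ni k$ of size $\ell$ misses $\Ac_j$ with probability $\binom{K-j}{\ell}/\binom{K-1}{\ell}$. The standard identities
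\begin{align*}
\sum_{j=1}^K\tbinom{K-j}{\ell}&=\tbinom{K}{\ell+1},\\
\sum_{j=1}^K\tfrac1j\tbinom{K-j}{\ell}&=\tbinom{K}{\ell}(\Hc_K-\Hc_\ell)
\end{align*}
show that, in both settings and for $\ell<K$,
\[
\kappa_\ell\defeq\sum_{j=1}^K\omega_j\frac{\binom{K-j}{\ell}}{\binom{K-1}{\ell}}=\frac{c_\ell}{1-\ell/K},
\]
with $c_\ell$ as in \eqref{eq:c}. Thus \eqref{eq:chain} and \eqref{eq:alloc} give
\[
\big((1-\alpha)T+\delta\big)F\ge\frac1K\sum_{k}\sum_{\Sc\not\ni k}\kappa_{|\Sc|}\,g_{k,\Sc}.
\]

Fix $r\in[K]$. For $0\le g\le w$ and $\kappa\ge0$, we have $\kappa g\ge\min\{\kappa,u_r\}w-u_r(w-g)$. Combining this with \eqref{eq:deficit} gives
\begin{multline}\label{eq:perdemand}
(1-\alpha)T+\delta+u_r(\alpha T+\delta)\\
\ge\frac1{KF}\sum_k\sum_{\Sc\not\ni k}\min\{\kappa_{|\Sc|},u_r\}\,|W_{d_k,\Sc}| .
\end{multline}

Finally, we average \eqref{eq:perdemand} over the $N$ cyclic shifts of the demand $(1,\dots,K)$ modulo $N$. Each has distinct entries, and each $d_k$ is then uniform on $[N]$. Let $p_\ell$ be the fraction of library bits that are cached by exactly $\ell$ users. Then $\sum_\ell p_\ell=1$ and $\sum_\ell\ell p_\ell\le\Gamma$, and the right side of \eqref{eq:perdemand} averages to
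\[
\sum_{\ell=0}^Kp_\ell\min\{c_\ell,\ u_r(1-\ell/K)\}.
\]
By convexity, $c_\ell\ge u_r-v_r\ell$ for all $\ell$. At $\ell=K$ this says that $v_r\ge u_r/K$, so also $u_r(1-\ell/K)\ge u_r-v_r\ell$. The sum is therefore at least $u_r-v_r\Gamma$. Letting $\delta\to0$ gives
\[
(1-\alpha+\alpha u_r)\,T\ge u_r-v_r\Gamma
\]
for every $r\in[K]$, which proves Theorem~\ref{thm:uncoded}.
\hfill$\Box$

\end{document}
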